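\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newcommand\Q{\mathbb{Q}}
\newcommand\ten{\otimes}
\newcommand\hten{\hat{\otimes}}
\newcommand\by{\times}
\newcommand\co{\colon\thinspace}
\newcommand\pd{\partial}
\newcommand\half{\tfrac12}
\newcommand\brh{\llbracket\hbar\rrbracket}
\newcommand\brhh{\llbracket\hbar^2\rrbracket}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sL{\mathscr{L}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\fX{\mathfrak{X}}
\newcommand\bD{\mathbf{D}}
\renewcommand\H{\mathrm{H}}
\newcommand\DR{\mathrm{DR}}
\newcommand\tDR{\widetilde{\mathrm{DR}}}
\newcommand\cDR{\check{\mathrm{D}}\mathrm{R}}
\newcommand\tOm{\tilde{\Omega}}
\newcommand\cOm{\check{\Omega}}
\newcommand\hTot{\widehat{\mathrm{Tot}}\,}
\newcommand\hHom{\widehat{\mathrm{Hom}}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\Comp{\mathrm{Comp}}
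\newcommand\Sp{\mathrm{Sp}}
\newcommand\Br{\mathrm{Br}}
\newcommand\Com{\mathrm{Com}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\gr{\mathrm{gr}}
\newcommand\nd{\mathrm{nondeg}}
\newcommand\reg{\mathrm{reg}}
\newcommand\per{\mathrm{per}}
\newcommand\GT{\mathrm{GT}}
\newcommand\Lim{\varprojlim}
\newcommand\xra{\xrightarrow}
\newcommand\xla{\xleftarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We classify all non-degenerate $E_1$ quantisations of a derived Artin $N$-stack in characteristic $0$ by a canonical period map. This is an equivalence onto the space of de Rham power series $\omega_0+\hbar\omega_1+\cdots$ in which $\omega_0$ is a $0$-shifted symplectic structure and $\omega_1$ lies in the first step of the Hodge filtration. Neither the construction nor the proof uses formality of the $E_2$ operad. Pridham's parametrisations of quantisations, each defined by a choice of Drinfeld associator, are recovered by applying $1-\hbar\pd_\hbar$ to the period. They are therefore independent of the associator, and so is the preferred quantisation of a symplectic structure. For algebraic derived stacks, this independence was previously known for exact symplectic structures.
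\end{abstract}

\title[Quantisation of symplectic stacks without associators]{Quantisation of unshifted symplectic derived Artin stacks without associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Star products on a symplectic manifold are classified by power series of de Rham classes, and the classification involves no auxiliary choice \cite{Fed,Del}. There is a similar period map for smooth algebraic varieties \cite{BK}, and for DQ algebroids on manifolds \cite{BR}. These constructions start from a standard local model, which derived Artin stacks lack.

Pridham \cite{Pri2} overcame this by using formality of the $E_2$ operad. Let $Q\cP(\fX,0)^{\nd}$ be the space of non-degenerate $E_1$ quantisations of a derived Artin $N$-stack $\fX$. Its points give curved $A_\infty$ deformations of the dg category of perfect complexes. Write $\cZ(V)$ for the space of $2$-cocycles in a complex $V$, and
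\[
G\Sp(\fX,0)=\Sp(\fX,0)\by\cZ\big(\hbar F^1\DR(\fX)\by\hbar^2\DR(\fX)\brh\big)
\]
for the space of generalised symplectic structures. To each Drinfeld associator, encoded as a Levi decomposition $w$ of the Grothendieck--Teichm\"uller group $\GT$, he attached a map $\kappa_w\co Q\cP(\fX,0)^{\nd}\to G\Sp(\fX,0)$. His main theorem says that the even coefficients of $\kappa_w$ classify self-dual quantisations. In particular, each $w$ selects a quantisation of every $0$-shifted symplectic structure. Existence was extended in \cite{Pri3} to all Poisson structures on stacks with perfect cotangent complex, again after choosing an (even) associator.

There are infinitely many associators, and the choice matters for formality maps: already for smooth projective varieties, the Grothendieck--Teichm\"uller group acts non-trivially on the cohomology of polyvectors \cite{DRW}. The closest earlier result on removing the choice is in \cite{Pri4}. There, Pridham shows that \emph{exact} symplectic structures have unique self-dual quantisations with $\hbar\pd_\hbar$-derivation. He deduces that in complex analytic and $\mathcal C^\infty$ settings, where the de Rham theorem holds, all even associators give the same parametrisation of self-dual quantisations. Algebraic symplectic forms need not be locally exact, however. The form $d\log x\wedge d\log y$ is not exact on any non-empty scheme \'etale over the torus.

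We settle the algebraic case, over any base in characteristic $0$, for all associators, and without assuming self-duality. Theorem \ref{mainthm} gives an equivalence
\[
\per\co Q\cP(\fX,0)^{\nd}\xra{\ \sim\ }G\Sp(\fX,0),
\]
constructed without any formality theorem, under which passage to the opposite quantisation becomes $\hbar\mapsto-\hbar$. It also shows that for every $w$,
\[
\kappa_w\simeq(1-\hbar\pd_\hbar)\circ\per
\]
as maps to $\cZ(\DR(\fX)\brh)$. The equivalences of \cite{Pri2} are thus independent of $w$, and every $w$ selects the same quantisation $\per^{-1}(\omega)$ of a symplectic structure $\omega$. The formula is the derived counterpart of the relation between Deligne's characteristic class and its $\hbar$-derivative \cite{Del}. It also answers the question in \cite[Remark 2.22]{Pri2}: the odd coefficients of $\kappa_w$ vanish in de Rham cohomology on self-dual quantisations, whether or not $w$ is even.

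The associator enters \cite{Pri2} through the map $a\,db\mapsto a[\Delta,b]$ from the de Rham complex of $A$ to the centre $T_\Delta$ of a quantisation $\Delta$. That map requires a strictly commutative product on the Hochschild complex. We replace it with a diagram
\[
\DR(A)\xla{\ q\ }\tDR\xra{\ u(-,\Delta)\ }T_\Delta
\]
which uses only the brace operations. To form $\tDR$, we take the de Rham complex of $A$ in the category of brace algebras, adjoin a universal Maurer--Cartan element $\alpha$, and twist the differential by $\alpha$. The map $q$ sets $\alpha=0$, while $u$ sets $db=0$ and $\alpha=\Delta$. The key result is Proposition \ref{keyprop}, which shows that $q$ is a quasi-isomorphism after a suitable completion. Any formality quasi-isomorphism just supplies a homotopy inverse to $q$, so they all give the same answer.

Several ideas are borrowed. Compatible pairs, their obstruction theory and the use of the anti-involution at first order are Pridham's \cite{Pri1,Pri2}. Adjoining a universal Maurer--Cartan element is the operadic twisting of \cite{Wil,CL}, and the second step in the proof of Proposition \ref{keyprop} refines the computation in \cite{DW} that twisting does not change the homology of the Gerstenhaber operad. The third step is in the spirit of Corti\~nas's theorem that nilpotent non-commutative thickenings do not change de Rham cohomology \cite{Cor}; see also \cite[\S 7]{Ant} for infinitesimal cohomology of $E_n$-algebras.

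In \S\ref{DRsn} we construct $\tDR$ for any filtered $E_2$-algebra and compute its cohomology. In \S\ref{persn} we use it to classify quantisations of stacky derived affines (Theorem \ref{localthm}), and then make the comparison with associators (Theorem \ref{compthm}). Section \ref{stacksn} passes to derived Artin stacks by descent.

\tableofcontents

\section{De Rham complexes for filtered $E_2$-algebras}\label{DRsn}

\subsection{Stacky CDGAs and polyvectors}

We work in the setting of \cite[\S 1]{Pri2}, over a chain CDGA $R$ containing $\Q$. A chain cochain complex $V$ has differentials $\delta\co V^i_j\to V^i_{j-1}$ and $\pd\co V^i_j\to V^{i+1}_j$. Signs follow the Koszul rule for the total degree $i-j$, and we put $D=\delta+\pd$. A levelwise quasi-isomorphism is a quasi-isomorphism for $\delta$ in each cochain degree. The complex $\hTot V$ consists of the elements of the product total complex which vanish in sufficiently negative cochain degrees. The functor $\hTot$ is exact and lax monoidal, and it takes levelwise quasi-isomorphisms to quasi-isomorphisms.

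A stacky CDGA is a commutative algebra in chain cochain complexes. Throughout, $A$ is a cofibrant stacky CDGA over $R$ satisfying \cite[Assumption 1.8]{Pri2}. Such algebras are the charts of derived Artin stacks. For Deligne--Mumford stacks the cochain direction can be ignored. We write
\[
\DR(A)=\prod_{p\ge0}\hTot\Omega^p_A[-p],\qquad P=\prod_{p\ge0}\hHom_A(\Omega^p_A,A)[-p]
\]
for the de Rham complex and the Gerstenhaber algebra of polyvectors, where $\hHom$ is $\hTot$ of the internal $\mathrm{Hom}$. In both, $F^i$ is the product of the terms with $p\ge i$. Let $\xi\co P\to P$ be multiplication by $p$ on the $p$th factor.

All complete complexes below come as limits of towers of surjections, and $\hten$ is the completed tensor product. Let $K_n$ be the CDGA of polynomial forms on the $n$-simplex. If $L[1]$ is a pro-nilpotent DGLA, then $\mmc(L)$ is the simplicial set of degree $2$ elements $\Delta\in L\hten K_\bullet$ for which
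\[
c(\Delta):=D\Delta+\half[\Delta,\Delta]
\]
vanishes. Here $D$ includes the differential of $K_\bullet$. We put $D_\Delta=D+[\Delta,-]$. The functor $\mmc$ takes surjections to Kan fibrations and filtered quasi-isomorphisms to weak equivalences, and every simplex is gauge equivalent to the constant simplex on any of its vertices \cite{Hin}. For a complex $V$ with zero bracket we write $\cZ(V)=\mmc(V)$, so $\pi_i\cZ(V)=\H^{2-i}V$.

The space of Poisson structures is $\cP(A,0)=\mmc(F^2P)$. A Poisson structure $\pi$ defines a morphism of filtered CDGAs
\[
\mu(-,\pi)\co\DR(A)\to(P,D_\pi),\qquad a\mapsto a,\quad da\mapsto[\pi,a].
\]
Non-degeneracy is understood as in \cite[Definition 1.29]{Pri2}: the cotangent complex is perfect, and the bivector part of $\pi$ identifies it with its dual. For a space over $\cP(A,0)$, the superscript $\nd$ selects the components lying over non-degenerate structures.

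\subsection{Filtered $E_2$-algebras and their quantisations}

Our operads are zero in arity $0$, so units are ignored. Let $\sL$ be the operad of Lie algebras with bracket of chain degree $1$, and $P_2=\Com\circ\sL$ the Gerstenhaber operad. We grade $P_2$ by giving the bracket weight $1$ and the product weight $0$.

\begin{definition}\label{algdef}
A \emph{filtered $E_2$-algebra} is a pair $(\sQ,C)$ as follows.
\begin{enumerate}
\item $\sQ$ is an operad in non-negatively graded chain complexes over $\Q$, with a morphism $\sL\to\sQ$ and an isomorphism $\H_*\sQ\cong P_2$ under $\sL$. We filter it by the good truncations $G^k\sQ=\tau_{\ge k}\sQ$.
\item $C$ is an $R$-linear $\sQ$-algebra in chain cochain complexes, with an increasing filtration $F$ such that $F_pC$ is levelwise acyclic for $p<0$, and $G^k\sQ(r)$ maps $F_{p_1}\ten\cdots\ten F_{p_r}$ to $F_{p_1+\cdots+p_r-k}$.
\end{enumerate}
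A morphism is a compatible pair of maps of operads and of algebras, preserving these structures. It is an \emph{equivalence} if it is a levelwise quasi-isomorphism on every $F_p$.
\end{definition}

Good truncation gives a canonical quasi-isomorphism $\gr_G\sQ\to P_2$ of weight-graded operads. Before \S\ref{compsn}, this is the only comparison between $\sQ$ and $P_2$ that we use.

\begin{definition}
For a filtered $E_2$-algebra, set
\[
L=\Lim_k\prod_{p\ge2}\hTot(F_pC/F_{p-k}C)\hbar^{p-1},\qquad
T=\Lim_k\prod_{p\ge0}\hTot(F_pC/F_{p-k}C)\hbar^{p},
\]
and let $G^k$ be the kernel of projection to the $k$th term. These complexes are complete for $G$ together with the order in $\hbar$. The bracket makes $L[1]$ a pro-nilpotent DGLA acting on $T$, and $\sigma=\hbar^2\pd_\hbar\co L\to T$ is a derivation preserving $G$.
\end{definition}

\begin{example}\label{HHex}
The main example is $(\Br,C(A))$, where $\Br$ is the brace operad and $C(A)$ is the union of the good truncations $F_p$ of the Hochschild complex of $A$ over $R$. Truncation is in the Hochschild direction, which is then absorbed into the chain degree. We recall the following from \cite[\S\S 1.3--1.6 and Remark 2.22]{Pri2}.

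We have $F_{-1}=0$ and $F_0=A$. The space of $E_1$ quantisations is $Q\cP(A,0)=\mmc(L)$, with $Q\cP(A,0)/G^j=\mmc(L/G^j)$, and the centre of a quantisation $\Delta$ is $T_\Delta=(T,D_\Delta)$.

The HKR map from $\gr^FC(A)$ to polyvectors is a morphism of algebras over $\gr_G\Br\to P_2$. On dropping powers of $\hbar$, it gives quasi-isomorphisms
\begin{equation}\label{HKR}
\gr_G^jL\to F^{2-j}P,\qquad\gr^j_GT\to P,
\end{equation}
which are products of quasi-isomorphisms, one for each polyvector degree. On $\gr_G^j$, the map $\sigma$ corresponds to $\xi+j-1$.

Reversing the order of arguments gives an involution $t$ of $C(A)$, covering the involution of $\Br$ which reflects planar trees. It is the identity on $A$, acts as $(-1)^p$ on the cohomology of $\gr^F_p$, and satisfies $[x,y]^t=-[x^t,y^t]$. Define
\[
\Delta^*(\hbar)=-\Delta^t(-\hbar)\ \text{ on }L,\qquad x^*(\hbar)=x^t(-\hbar)\ \text{ on }T.
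\]
These involutions commute with $\sigma$, with the bracket on $L$, and with its action on $T$. They act as $(-1)^j$ on the cohomology of $\gr_G^j$. The fixed points in $Q\cP(A,0)$ form the space $Q\cP(A,0)^{sd}$ of self-dual quantisations.
\end{example}

\subsection{The twisted de Rham complex}

Call an algebra \emph{cellular} if, ignoring differentials, it is free on a space $U=\bigoplus_{n\ge1}U(n)$, with $\delta U(n)$ contained in the subalgebra generated by the earlier stages $U(1),\dots,U(n-1)$. The next lemma is standard.

\begin{lemma}\label{celllemma}
If $\sQ\to\sQ'$ is a quasi-isomorphism of dg operads over $\Q$ and $R\ten\sQ(U)$ is cellular, then the map $R\ten\sQ(U)\to R\ten\sQ'(U)$ to the induced algebra is a levelwise quasi-isomorphism. The same holds in each weight for graded objects, and on each step of the filtration for filtered objects and filtered quasi-isomorphisms.
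\end{lemma}
\begin{proof}
Attach to a monomial the sequence counting its letters from each stage, and order these sequences lexicographically with later stages dominant. This is a well-ordering, and applying $\delta$ to a letter lowers the sequence. On the associated graded complexes only the differentials of $R$ and of the operads remain, so the K\"unneth theorem and exactness of coinvariants apply.
\end{proof}

Fix a filtered $E_2$-algebra $(\sQ,C)$. If a space $U$ is graded by weight, we filter $R\ten\sQ(U)$ by letting $G^k$ be spanned by operations in $G^{k-i}\sQ$ applied to letters of total weight $i$, for all $i$.

We resolve $F_0C$ by the small object argument. Start from $B=0$, with its map $\varepsilon$ to $F_0C$. At each stage, consider every $k\ge0$ and every pair of homogeneous elements $z\in G^kB$, $b\in F_{-k}C$ with $\delta z=0$ and $\delta b=\varepsilon z$. For each, adjoin free generators $v,\pd v$ of weight $k$, with $\delta v=z$ and $\varepsilon v=b$. The union of all stages is a cellular algebra
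\[
\varepsilon\co B=R\ten\sQ(V)\to F_0C,\qquad V=\bigoplus_{k\ge0}V_k,
\]
for which each $G^kB\to F_{-k}C$ is a levelwise quasi-isomorphism. It is strictly functorial in the underlying filtered operad and algebra.

Let $\bar B=R\ten\Com(V_0)$ be the commutative algebra induced from $\gr^0_GB$. Its forms are $\Omega^\bullet_{\bar B}=R\ten\Com(V_0\oplus dV_0)$, and $\DR(\bar B)$ is formed from these as before. By Lemma \ref{celllemma}, $\gr_0^FC\leftarrow\gr^0_GB\to\bar B$ are levelwise quasi-isomorphisms. Hence equivalences of filtered $E_2$-algebras induce filtered quasi-isomorphisms on $\DR(\bar B)$.

In Example \ref{HHex}, $R\oplus\bar B$ is a cofibrant replacement of $R\oplus A\cong R\by A$. The factor $R$ has trivial cotangent complex, so $\DR(\bar B)\to\DR(A)$ is a filtered quasi-isomorphism.

\begin{definition}\label{tDRdef}
Let
\[
\tOm=R\ten\sQ(V\oplus dV\oplus\Q\alpha),
\]
where $dv$ has the same weight as $v$ and total degree one higher, while $\alpha$ has weight $-1$, cochain degree $0$ and total degree $2$. The \emph{form degree} counts letters from $dV\oplus\Q\alpha$, and $\tOm^p$ is the part of form degree $p$. Define a derivation $d$, and extend the derivations $\delta,\pd$ from $B=\tOm^0$, by
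\[
d(v)=dv,\quad d(dv)=0,\quad d\alpha=-\half[\alpha,\alpha],\quad\delta\alpha=\pd\alpha=0,
\]
with $\delta(dv)=-d\delta v$ and $\pd(dv)=-d\pd v$. Since $\alpha$ is Maurer--Cartan for $d$, the operator
\[
\nabla=d+[\alpha,-]
\]
squares to zero and anticommutes with $\delta$ and $\pd$. It preserves $G$, because the bracket lies in $G^1\sQ$. The \emph{twisted de Rham complex} is
\[
\tDR=\Lim_k\prod_{p\ge0}\hTot(G^0\tOm^p/G^k\tOm^p),
\]
graded by total degree, with differential $\bD=D+\nabla$ and the induced filtration $G$.
\end{definition}

In general $\nabla$ is not a derivation of the $\sQ$-algebra structure. We also write $\bD$ for the total differential $D+d$ of an ordinary de Rham complex.

Killing $\alpha$ and all generators of positive weight, and applying $\sQ\to\H_0\sQ=\Com$, gives a chain map
\[
q\co\tDR\to\tDR/G^1\to\DR(\bar B).
\]

\begin{proposition}\label{keyprop}
The complexes $\gr^k_G\tDR$ are acyclic for $k>0$, and $q\co\gr_G^0\tDR\to\DR(\bar B)$ is a quasi-isomorphism. Hence $q\co\tDR\to\DR(\bar B)$ is a quasi-isomorphism.
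\end{proposition}
\begin{proof}
Exactness of $\nabla$ alone does not make a product total complex acyclic, as the de Rham complex of a cofibrant CDGA shows. We will therefore reduce to exact sequences of \emph{finite} length.

\emph{Step 1: passage to $P_2$.} Let
\[
\cOm=R\ten P_2(V\oplus dV\oplus\Q\alpha)
\]
be the weight-graded algebra induced from the cellular $\gr_G\sQ$-algebra $\gr_G\tOm$. By Lemma \ref{celllemma}, $\gr_G\tOm\to\cOm$ is a levelwise quasi-isomorphism in each weight and form degree. For a graded subcomplex $M\subset\cOm$, write $M_k$ for the part of weight $k$, and $|M_k|=\prod_p\hTot M^p_k$. We thus have quasi-isomorphisms $\gr^k_G\tDR\to|\cOm_k|$ for $k\ge0$. On $\cOm$, the operator $\nabla$ is a derivation of both product and bracket.

\emph{Step 2: removal of $\alpha$.} Put $Y=V\oplus\nabla V$. Since $\nabla v=dv+[\alpha,v]$, the algebra $\cOm$ is also free on $Y\oplus\Q\alpha$. The subalgebra $M=R\ten P_2(Y)$ is stable under $\delta$, $\pd$ and $\nabla$. We claim that $|M_k|\to|\cOm_k|$ is a quasi-isomorphism.

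Write
\[
\beta=\nabla\alpha=\half[\alpha,\alpha],\qquad\ell=[\alpha,-],\qquad\lambda=[\beta,-]=\ell^2,
\]
so $\nabla\ell+\ell\nabla=\lambda$ and $\nabla\lambda=\lambda\nabla$. By Lazard elimination, the free Lie algebra $\sL(Y\oplus\Q\alpha)$ is the direct sum of $\sL(\Q\alpha)=\Q\alpha\oplus\Q\beta$ and the free Lie algebra on $\bigoplus_{i\ge0}\ell^iY$. Therefore
\[
R\oplus\cOm=R\ten\Symm(\Q\alpha\oplus\Q\beta)\ten\Symm\,\sL\Big(\bigoplus_{i\ge0}\big(\lambda^iY\oplus\lambda^i\ell Y\big)\Big).
\]
Grade this by \emph{level}, giving $\alpha$ and $\beta$ level $1$, the space $\lambda^iY$ level $i$, and $\lambda^i\ell Y$ level $i+1$. The level $0$ part of $\cOm$ is $M$. Let $b$ denote the number of letters from $\nabla V$ in a monomial.

Since $\ell$ and $\lambda$ are derivations, $\lambda^iM$ has level $i$ and $\lambda^i\ell M$ has level $i+1$. The derivations $\delta$ and $\pd$ map $Y$ to $M$ and graded-commute with $\ell$ and $\lambda$, so they preserve the level. They also preserve $b$. The operator $\nabla$ preserves the level too, and is a sum $\nabla'+\nabla''$. Here $\nabla''$ raises $b$ by $1$, and $\nabla'$ is induced by the linear map on generators
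\[
\alpha\mapsto\beta,\qquad\lambda^i\ell y\mapsto\lambda^{i+1}y,\qquad\beta\mapsto0,\qquad\lambda^iy\mapsto0.
\]
The generators of positive level form an acyclic complex under $\nabla'$. By the K\"unneth theorem in characteristic $0$, $\nabla'$ is then exact in every positive level.

A monomial of level $e$ has form degree between $b+e$ and $b+2e$. So only finitely many pairs $(e,b)$ occur in each form degree, and $|\cOm_k|$ is the product of its parts of fixed level. The part of level $e$ is complete for the filtration by $b$. Each graded piece is the total complex of a sequence of at most $e+1$ chain cochain complexes, with maps $\nabla'$. For $e>0$ this sequence is exact, so its total complex is acyclic by exactness of $\hTot$. This proves the claim.

\emph{Step 3: removal of brackets.} We have $M_0=R\ten\Com(V_0\oplus\nabla V_0)$, so $q$ identifies $|M_0|$ with $\DR(\bar B)$. It remains to show that $|M_k|$ is acyclic for $k>0$.

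Let $N$ be the part of $\sL(Y)$ of positive weight. Then
\[
M_k=(R\oplus M_0)\ten_\Q\Symm(N)_k.
\]
As $(Y,\nabla)$ is acyclic in each weight, so are $(N,\nabla)$ and $(\Symm(N)_k,\nabla)$. A Lie word of weight $j\ge1$ has at most $j+1\le2j$ letters, so $\Symm(N)_k$ lies in form degrees $[0,2k]$.

Filter $M_k$ by the form degree of the first factor. The differentials preserve this filtration, because $M_k$ is a differential module over $R\oplus M_0$. It differs from the filtration by total form degree by at most $2k$, so $|M_k|$ is complete for it. Each graded piece is the total complex of a sequence of at most $2k+1$ chain cochain complexes with maps $\pm1\ten\nabla$. That sequence is exact, so $|M_k|$ is acyclic.

The last statement of the proposition follows from completeness of $G$.
\end{proof}

We write $\cDR=|\cOm_0|$. The proof has given natural quasi-isomorphisms
\begin{equation}\label{grzigzag}
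\gr^0_G\tDR\to\cDR\hookleftarrow\DR(\bar B),
\end{equation}
where the inclusion sends $dv$ to $\nabla v$ and has left inverse $q$.

\subsection{Evaluation at a quantisation}

\begin{definition}\label{udef}
For any $\Delta\in L$ of degree $2$, define $u(-,\Delta)\co\tDR\to T$ by evaluating operations of $\sQ$ in $C$ after the substitution
\[
v\mapsto\varepsilon v,\qquad dv\mapsto0,\qquad\alpha\mapsto\Delta.
\]
We extend it $\hbar$-linearly to $W:=\tDR\brh$, filtered by $G^kW=\prod_i\hbar^iG^{k-i}\tDR$, where $G^i\tDR=\tDR$ for $i\le 0$.
\end{definition}

To see that this makes sense, take a monomial in $G^k\tOm^p$ with no letters from $dV$, and substitute elements of $F_{j_1}\hbar^{j_1-1},\dots,F_{j_p}\hbar^{j_p-1}$ for the $p$ copies of $\alpha$. The result lies in $F_{m-k}\hbar^m$, where $m=\sum(j_i-1)\ge p$. The substitution is multilinear, so it passes to $\hTot$, and the sum over $p$ converges. The same count shows that $u$ preserves $G$, and that substituting an element of $G^jL$ for one copy of $\alpha$ raises $G$ by a further $j$.

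The definition works with coefficients in any CDGA. For homogeneous $\rho\in L$, we can thus define a derivative $u'$ by
\[
u(\omega,\Delta+\epsilon\rho)=u(\omega,\Delta)+\epsilon u'(\omega,\Delta;\rho),
\]
where $\epsilon^2=0$ and $\epsilon\rho$ has degree $2$. We define $\mu'$ similarly.

\begin{lemma}\label{chainlemma}
We have $D_\Delta u(\omega,\Delta)=u(\bD\omega,\Delta)+u'(\omega,\Delta;c(\Delta))$. In particular, $u(-,\Delta)\co W\to T_\Delta$ is a chain map when $\Delta$ is Maurer--Cartan.
\end{lemma}
\begin{proof}
The substitution $u$ is a morphism of graded $\sQ$-algebras sending $\alpha$ to $\Delta$, so it intertwines $[\alpha,-]$ and $[\Delta,-]$. The remaining difference $D\circ u-u\circ(D+d)$ is a derivation along $u$. It kills $V$ and $dV$, and sends $\alpha$ to $c(\Delta)$, so it equals $u'(-,\Delta;c(\Delta))$. The identity passes to the completions because each component of either side involves only finitely many components of $\omega$.
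\end{proof}

We record two further properties in the case of Example \ref{HHex}. First, the same substitution defines $\check u(-,\pi)\co\cDR\to P$ for $\pi\in F^2P$, and Lemma \ref{chainlemma} holds for it. The HKR map is compatible with $\gr_G\Br\to P_2$, so \eqref{HKR} and \eqref{grzigzag} intertwine the associated graded maps of $u,u'$ with $\check u,\check u'$. Since $\check u(\nabla v,\pi)=[\pi,\varepsilon v]$, we have
\begin{equation}\label{umu}
\check u(-,\pi)|_{\DR(\bar B)}=\mu(-,\pi).
\end{equation}

Second, $t$ acts on $B$ by functoriality. We extend it to $\tOm$ by $(dv)^t=d(v^t)$ and $\alpha^t=-\alpha$. As $t$ reverses the sign of the bracket, it commutes with $d$ and with $[\alpha,-]$. Put $\omega^*(\hbar)=\omega^t(-\hbar)$ on $W$. Checking on generators gives
\begin{equation}\label{equivariance}
u(\omega^*,\Delta^*)=u(\omega,\Delta)^*,\qquad q(\omega^*)(\hbar)=q(\omega)(-\hbar)\in\DR(A)\brh.
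\end{equation}

\section{Quantisations and their periods}\label{persn}

\subsection{Compatible pairs}

We need several versions of Pridham's space of compatible pairs, so we use a common model for them.

\begin{definition}\label{compdef}
Take a pro-nilpotent DGLA $L[1]$, a pro-nilpotent module $T$, a chain derivation $\sigma\co L\to T$ and a complete complex $W$. Suppose given continuous $K_n$-linear chain maps $u(-,\Delta)\co W\hten K_n\to(T\hten K_n,D_\Delta)$ for $\Delta\in\mmc(L)_n$, compatible with simplicial operations. The $n$-simplices of $\Comp(W,L,T)$ are the triples
\[
\omega\in\cZ(W)_n,\quad\Delta\in\mmc(L)_n,\quad h\in(T\hten K_n)^1
\]
with $u(\omega,\Delta)-\sigma\Delta=D_\Delta h$.
\end{definition}

\begin{lemma}\label{complemma}
The space $\Comp(W,L,T)$ is the homotopy fibre product of
\[
\cZ(W)\by\mmc(L)\xra{u}\mmc(L\ltimes T)\xla{\sigma}\mmc(L).
\]
In particular, it is invariant under morphisms of the data which are quasi-isomorphisms on $W$ and filtered quasi-isomorphisms on $L$ and $T$. Its projection to $\mmc(L)$ is a weak equivalence over any union of components on which $u(-,\Delta)$ is a quasi-isomorphism.
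\end{lemma}
\begin{proof}
Pairs $(\Delta,h)$ form the Maurer--Cartan space of the semidirect product of $L$ with the cocone of the identity of $T$. This space is equivalent to $\mmc(L)$. The map $(\Delta,h)\mapsto(\Delta,\sigma\Delta+D_\Delta h)$ comes from a surjection of DGLAs, so it is a Kan fibration replacing $\sigma$. Its pullback along $u$ is $\Comp(W,L,T)$. For the last statement, $u$ is a map of Kan fibrations over $\mmc(L)$, given on fibres by $\cZ(W)\to\cZ(T_\Delta)$.
\end{proof}

Taking $u=\mu$ and $\sigma=\xi-1$ gives the space
\[
\Comp(A,0)=\Comp(F^2\DR(A),F^2P,F^2P)
\]
of compatible pairs of pre-symplectic and Poisson structures. We use the following theorem of \cite[\S 3]{Pri1}; the resulting equivalence between symplectic and non-degenerate Poisson structures is also proved in \cite{CPTVV}.

\begin{theorem}[Pridham]\label{classical}
If $\pi$ is non-degenerate, then $\mu(-,\pi)$ is a filtered quasi-isomorphism. The projections $\Sp(A,0)\leftarrow\Comp(A,0)^{\nd}\to\cP(A,0)^{\nd}$ are weak equivalences.
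\end{theorem}

Until \S\ref{compsn}, the complexes $W,L,T$ are those of the Hochschild complex $C(A)$. When we need to map out of $\DR(A)$, we use the filtered quasi-isomorphic model $\DR(\bar B)$.

\begin{definition}
Set $Q\Comp(A,0)=\Comp(W,L,T)$, and
\[
Q\Comp(A,0)/G^j=\Comp(W/G^j,L/G^j,T/G^j).
\]
\end{definition}

By \eqref{HKR}, \eqref{grzigzag} and \eqref{umu}, there are natural maps
\begin{equation}\label{levelone}
Q\Comp(A,0)/G^1\xra{\ \sim\ }\Comp(\cDR,F^2P,P)\longleftarrow\Comp(A,0).
\end{equation}

\begin{proposition}\label{kappaprop}
The projection $Q\Comp(A,0)^{\nd}\to Q\cP(A,0)^{\nd}$ is a weak equivalence. Composing its inverse with $q$ gives a natural map
\[
\kappa\co Q\cP(A,0)^{\nd}\to\cZ(\DR(A)\brh).
\]
\end{proposition}
\begin{proof}
Let $\Delta$ be a quantisation of a non-degenerate Poisson structure $\pi$. By Proposition \ref{keyprop}, the inclusion $\hbar^k\gr_G^0\tDR\subset\gr^k_GW$ is a quasi-isomorphism. By \eqref{HKR}, \eqref{grzigzag} and \eqref{umu}, the map $\gr_G^ku(-,\Delta)$ is then identified on cohomology with $\mu(-,\pi)$, which is an isomorphism by Theorem \ref{classical}. Since $G$ is complete, $u(-,\Delta)$ is a quasi-isomorphism, and Lemma \ref{complemma} applies.
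\end{proof}

\subsection{Obstructions}

In any of the situations above, take a cocycle $\omega$ of degree $2$ and arbitrary elements $\Delta,h$ of degrees $2,1$. Put
\[
c=c(\Delta),\qquad r=u(\omega,\Delta)-\sigma\Delta-D_\Delta h,\qquad\Theta(\rho)=u'(\omega,\Delta;\rho)-\sigma\rho-[\rho,h].
\]
We have $D_\Delta\sigma\Delta=\sigma c$ and $D_\Delta^2h=[c,h]$. Together with Lemma \ref{chainlemma}, these give
\begin{equation}\label{bianchi}
D_\Delta c=0,\qquad D_\Delta r=\Theta(c).
\end{equation}
When $c=r=0$, applying \eqref{bianchi} to $\Delta+\epsilon\rho$ shows that $\Theta$ commutes with $D_\Delta$.

In particular, an $n$-simplex $x=(\omega,\pi,h)$ of $\Comp(\cDR,F^2P,P)$ gives a continuous chain endomorphism
\[
\theta_x(\rho)=\check u'(\omega,\pi;\rho)-\xi\rho-[\rho,h]
\]
of $(P\hten K_n,D_\pi)$. If $x$ is the image of a simplex of $Q\Comp(A,0)/G^1$, then \eqref{HKR} intertwines $\Theta\co\gr_G^jL\to\gr_G^jT$ with $\theta_x+1-j$.

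The first part of the next lemma is the calculation in \cite[Proposition 2.17 and Remark 2.18]{Pri2}.

\begin{lemma}\label{thetalemma}
Let $x=(\omega,\pi,h)$ be a simplex of $\Comp(A,0)$.
\begin{enumerate}
\item If $x$ is a vertex, then $\theta_x+1-j$ is a quasi-isomorphism for all $j\ge2$.
\item The map $\iota_x=\mu'(-,\pi;h)$ satisfies $\theta_x\circ\mu(-,\pi)=D_\pi\circ\iota_x+\iota_x\circ\bD$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{umu}, $\theta_x=\nu-\xi+[h,-]$, where $\nu=\mu'(\omega,\pi;-)$. The operator $\nu$ is a convergent sum of operators $y[a,-]$, with $a\in A$ and $y$ a polyvector. Hence $\theta_x$ is a derivation of the product, of degree $0$, and $\theta_x(a)=[h,a]$ for $a\in A$.

(1) Since $\omega,\pi,h$ lie in $F^2$, the map $\theta_x$ preserves $F$, and $[h,-]$ vanishes on $\gr_F$. Contracting the leading terms $\omega_2$ and $\pi_2$ gives an endomorphism $f$ of $\Omega^1_A$. On $\gr_F^pP$, the map $\nu$ is precomposition with the extension of $f$ to $\Omega^p_A$ as a derivation. Compatibility gives $\mu(\omega_2,\pi_2)\simeq\pi_2$, and contracting this with $\omega_2$ gives $f^2\simeq f$.

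On $(\Omega^1_A)^{\ten p}$, of which $\Omega^p_A$ is a summand, the extension of $f$ is thus a sum of $p$ commuting homotopy idempotents. So $\prod_{i=0}^p(\nu-i)$ vanishes on $\H^*\gr_F^pP$. It follows that $\gr^p_F(\theta_x+1-j)=\nu-(p+j-1)$ is invertible on cohomology for $j\ge2$, and $F$ is complete.

(2) The map $\iota_x$ is the derivation along $\mu(-,\pi)$ with $\iota_x(a)=0$ and $\iota_x(da)=[h,a]$. Both sides of the equation are therefore derivations along $\mu(-,\pi)$, and both are chain maps. They agree on $a\in A$, where they give $[h,a]$. They then agree on $\bD a=Da+da$, hence on $da$, and hence everywhere.
\end{proof}

Use the superscript $\reg$ for those components of $Q\Comp(A,0)$ or $Q\Comp(A,0)/G^j$ whose image in the middle space of \eqref{levelone} lies in a component meeting the image of $\Comp(A,0)$.

\begin{proposition}\label{obsprop}
Reduction modulo $G^2$, together with the coefficients of $\hbar^j$ in $q(\omega)$ for $j\ge2$, gives a weak equivalence
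\[
Q\Comp(A,0)^{\reg}\to(Q\Comp(A,0)/G^2)^{\reg}\by\cZ(\hbar^2\DR(A)\brh).
\]
\end{proposition}
\begin{proof}
We first show that for $j\ge2$, the map
\begin{equation}\label{step}
(Q\Comp(A,0)/G^{j+1})^{\reg}\to(Q\Comp(A,0)/G^j)^{\reg}\by_{\cZ(W/G^j)}\cZ(W/G^{j+1})
\end{equation}
is a trivial Kan fibration.

Let $I\subset K_n$ be the ideal of forms vanishing on the boundary of the simplex, with $I=\Q$ for $n=0$. A lifting problem consists of a cocycle $\omega$ modulo $G^{j+1}$ on the $n$-simplex, a solution $(\Delta,h)$ modulo $G^j$ on the simplex, and a compatible solution modulo $G^{j+1}$ on its boundary. Forms extend from the boundary, so we may choose elements $(\Delta,h)$ modulo $G^{j+1}$ on the simplex which extend both solutions. The errors $(c,r)$ lie in $(\gr^j_GL\oplus\gr^j_GT)\hten I$.

Give this space the differential
\[
(\rho,g)\mapsto(D_\Delta\rho,\ \Theta\rho-D_\Delta g),
\]
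making it the cocone of $\Theta$. By \eqref{bianchi}, $(c,r)$ is a cocycle. Adding $(\rho,g)$ to $(\Delta,h)$ changes $(c,r)$ by the coboundary of $(\rho,g)$, since all higher terms lie in $G^{2j}\subset G^{j+1}$. So it suffices to show that this cocone is acyclic. By \eqref{HKR}, that amounts to $\theta_x+1-j$ being a quasi-isomorphism on $(P\hten I,D_\pi)$, where $x$ is the induced $n$-simplex of $\Comp(\cDR,F^2P,P)$ and $\pi$ is its Poisson structure.

Let $x_0$ be a vertex of any such simplex $x$. A gauge transformation identifies $(P\hten K_n,D_\pi)$ with $(P,D_{\pi_0})\hten K_n$. Then $\theta_x$ is the $K_n$-linear extension of a continuous chain map $P\to P\hten K_n$. Contracting the complex $K_n$ onto the vertex gives a continuous $K_n$-linear homotopy from $\theta_x$ to $\theta_{x_0}\ten1$. Taking $n=1$ shows that the property that $\theta_{x_0}+1-j$ be a quasi-isomorphism depends only on the component of $x_0$. By Lemma \ref{thetalemma}(1), it therefore holds in our situation. The homotopy preserves $P\hten I$, and the complex $I$ is homotopy equivalent to $\Q[-n]$. So $\theta_x+1-j$ is a quasi-isomorphism on $P\hten I$, and \eqref{step} is a trivial fibration.

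Passing to the limit, we have a trivial fibration
\[
Q\Comp(A,0)^{\reg}\to(Q\Comp(A,0)/G^2)^{\reg}\by_{\cZ(W/G^2)}\cZ(W).
\]
Finally, $\cZ(W)\to\cZ(W/G^2)$ is a Kan fibration with fibre $\cZ(G^2W)$, and $q\co G^2W\to\hbar^2\DR(A)\brh$ is a quasi-isomorphism by Proposition \ref{keyprop}.
\end{proof}

\subsection{First order quantisations}

For $j=1$ the operator $\theta_x+1-j$ is not invertible. We treat this order with the involution, and parametrise it by a separate de Rham cocycle.

\begin{proposition}\label{firstprop}
There is a natural map
\[
\psi\co\Comp(A,0)\by\cZ(F^1\DR(A))\to Q\Comp(A,0)/G^2
\]
lifting \eqref{levelone}, which is an equivalence on non-degenerate components. It intertwines $(x,\eta)\mapsto(x,-\eta)$ with the involution $*$. Its composite with $q$ sends $((\omega,\pi,h),\eta)$ to $\omega+0\hbar\in\DR(A)[\hbar]/\hbar^2$.
\end{proposition}
\begin{proof}
Write $\pm$ for the eigenspaces of $*$, and set
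\[
L^\flat=(L/G^2)^+\oplus(\gr^1_GL)^-,\qquad T^\flat=(T/G^2)^+\oplus(\gr^1_GT)^-,
\]
\[
W^\flat=(\tDR/G^2)^+\oplus\hbar(\gr^0_G\tDR)^+\subset W/G^2.
\]
For $\omega_0+\hbar\omega_1\in W^\flat$ and $\Delta_0+\rho\in L^\flat$, we have
\[
u(\omega_0+\hbar\omega_1,\Delta_0+\rho)=u(\omega_0,\Delta_0)+\big(\hbar u(\omega_1,\Delta_0)+u'(\omega_0,\Delta_0;\rho)\big)
\]
in $T/G^2$. By \eqref{equivariance}, the first term lies in $(T/G^2)^+$ and the second in $(\gr_G^1T)^-$. The second depends on $\omega_0$ and $\Delta_0$ only modulo $G^1$. The brackets and $\sigma$ decompose in the same way.

Reduce the first summands modulo $G^1$, and apply \eqref{HKR} and \eqref{grzigzag} to all summands. This gives maps
\[
Q\Comp(A,0)/G^2\leftarrow\Comp(W^\flat,L^\flat,T^\flat)\to S,
\]
where
\[
S=\Comp(\cDR\oplus\hbar\cDR,\ F^2P\ltimes\hbar F^1P,\ P\oplus\hbar P),
\]
with $\hbar^2=0$ and $\sigma(\pi+\hbar\rho)=(\xi-1)\pi+\hbar\xi\rho$. Now $*$ acts as $(-1)^j$ on the cohomology of $\gr^j_GL$ and $\gr_G^jT$, in each polyvector degree. It acts trivially on the cohomology of $\tDR/G^2$ and $\gr^0_G\tDR$, by Proposition \ref{keyprop}. So both maps are weak equivalences by Lemma \ref{complemma}. They are equivariant when $*$ acts on $S$ by $\hbar\mapsto-\hbar$.

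A simplex of $S$ consists of a simplex $x=(\omega,\pi,h)$ of $\Comp(\cDR,F^2P,P)$, together with coefficients $(\omega_1,\rho,h_1)$ of $\hbar$ satisfying
\[
\bD\omega_1=0,\qquad D_\pi\rho=0,\qquad\check u(\omega_1,\pi)+\theta_x\rho=D_\pi h_1.
\]
For $x$ in $\Comp(A,0)$ and a cocycle $\eta\in F^1\DR(A)$, Lemma \ref{thetalemma}(2) shows that
\[
\omega_1=0,\qquad\rho=-\mu(\eta,\pi),\qquad h_1=-\iota_x\eta
\]
is a solution. This defines $\psi$, and makes the last two assertions clear.

On non-degenerate components, $S\to\mmc(F^2P\ltimes\hbar F^1P)$ is an equivalence by Lemma \ref{complemma}. Its composite with $\psi$ covers the equivalence $\Comp(A,0)^{\nd}\to\cP(A,0)^{\nd}$, and is given on fibres by the quasi-isomorphism $-\mu(-,\pi)\co F^1\DR(A)\to(F^1P,D_\pi)$. So $\psi$ is an equivalence there.
\end{proof}

\subsection{The period map}

\begin{theorem}\label{localthm}
There is a natural map
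\[
\Phi\co\Comp(A,0)\by\cZ\big(\hbar F^1\DR(A)\by\hbar^2\DR(A)\brh\big)\to Q\cP(A,0)
\]
over $\cP(A,0)$, intertwining $\hbar\mapsto-\hbar$ with $*$. On non-degenerate components it gives an equivalence $G\Sp(A,0)\to Q\cP(A,0)^{\nd}$, whose inverse $\per$ satisfies
\[
\kappa\simeq(1-\hbar\pd_\hbar)\circ\per.
\]
\end{theorem}
\begin{proof}
Let $X$ be the homotopy pullback of $Q\Comp(A,0)\to Q\Comp(A,0)/G^2$ along $\psi$. The map $\psi$ lands in the components marked $\reg$, so Proposition \ref{obsprop} gives an equivalence
\[
X\to\Comp(A,0)\by\cZ(F^1\DR(A))\by\cZ(\hbar^2\DR(A)\brh).
\]
Given $x$ and $\eta=\sum_{j\ge1}\eta_j\hbar^j$, define $\Phi(x,\eta)$ by applying the inverse of this equivalence to
\[
\Big(x,\ \eta_1,\ \sum_{j\ge2}(1-j)\eta_j\hbar^j\Big),
\]
and then projecting along $X\to Q\Comp(A,0)\to Q\cP(A,0)$. All maps involved are equivariant, by \eqref{equivariance} and Proposition \ref{firstprop}.

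On non-degenerate components both projections are equivalences, by Propositions \ref{firstprop} and \ref{kappaprop}. Theorem \ref{classical} identifies the non-degenerate part of the source of $\Phi$ with $G\Sp(A,0)$, by $((\omega,\pi,h),\eta)\mapsto\omega+\eta$. The constant and linear coefficients of $\kappa\circ\Phi$ are $\omega$ and $0$, by Proposition \ref{firstprop}. The others are $(1-j)\eta_j$ by construction.
\end{proof}

\subsection{Comparison with associators}\label{compsn}

We recall the construction of \cite[\S\S 2.2--2.4]{Pri2}. A Levi decomposition $w$ of $\GT$ over $\Q$ gives an equivalence of dg operads $\Br\simeq P_2$ respecting the maps from $\sL$. This turns $C(A)$ into a filtered $P_2$-algebra $p_wC(A)$ with the same underlying $L_\infty$-algebra, and with $F_0\simeq A$ as a commutative algebra. For a quantisation $\Delta$, the morphism of CDGAs $\mu_w(-,\Delta)$ from $\DR(A)\brh$ to the centre formed from $p_wC(A)$ is given by $a\,db\mapsto a[\Delta,b]$.

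The space $Q\Comp_w(A,0)$ is obtained from $\mu_w$ as in Definition \ref{compdef}, with $\omega$ restricted to lie in
\[
F^2\DR(A)\by\hbar F^1\DR(A)\by\hbar^2\DR(A)\brh
\]
and $h$ restricted to have order at least $2$ in $\hbar$. By \cite[Proposition 2.16]{Pri2}, the first map in
\[
Q\cP(A,0)^{\nd}\longleftarrow Q\Comp_w(A,0)^{\nd}\longrightarrow G\Sp(A,0)
\]
is an equivalence, and $\kappa_w$ is the resulting composite.

\begin{lemma}\label{zigzaglemma}
There are equivalences of filtered $E_2$-algebras
\[
(\Br,C)\longleftarrow(\sQ,\tilde C)\longrightarrow(P_2,p_wC),
\]
functorial in the filtered brace algebra $C$.
\end{lemma}
\begin{proof}
Represent the equivalence of operads by a quasi-isomorphism $P_{2,\infty}\to\Br$ from the minimal model of $P_2$. The generator of arity $r$ in the suboperad $\sL_\infty$ has chain degree $2r-3$, while $\Br(r)$ vanishes above degree $r-1$. So $\sL_\infty\to\Br$ factors through the usual map $\sL\to\Br$, as in \cite[\S 2]{DP}.

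Let $\sQ$ be the pushout of $\sL_\infty\to\sL$ along the cofibration $\sL_\infty\to P_{2,\infty}$. Pushouts along cofibrations preserve quasi-isomorphisms between $\Sigma$-cofibrant operads \cite[\S 12.2]{Fre}, and over $\Q$ all our operads are $\Sigma$-cofibrant. We thus have quasi-isomorphisms $\Br\leftarrow\sQ\to P_2$ under $\sL$, and they are automatically filtered quasi-isomorphisms for good truncation.

Let $\tilde C\to C$ be the cellular resolution as a filtered $\sQ$-algebra, constructed like $B$ but with generators of all integer weights. The induced algebra $P_2\circ_\sQ\tilde C$ is a model for $p_wC$, and $\tilde C$ maps to it by an equivalence, by Lemma \ref{celllemma}.
\end{proof}

\begin{theorem}\label{compthm}
For every $w$ and every quantisation $\Delta$, degenerate or not, $\mu_w(-,\Delta)$ corresponds under Lemma \ref{zigzaglemma} to $u(-,\Delta)\circ q^{-1}$. The composite
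\[
Q\cP(A,0)^{\nd}\xra{\kappa_w}G\Sp(A,0)\to\cZ(\DR(A)\brh)
\]
is naturally homotopic to $\kappa$.
\end{theorem}
\begin{proof}
The maps $q$ and $u$, and hence the diagram
\begin{equation}\label{roof}
\mmc(L)\longleftarrow\Comp(W,L,T)\xra{\ q\ }\cZ(\DR(\bar B)\brh),
\end{equation}
are strictly functorial in the filtered $E_2$-algebra. An equivalence induces filtered quasi-isomorphisms on $L$, $T$ and $\DR(\bar B)$. By Proposition \ref{keyprop} it induces a quasi-isomorphism on $W$, so it induces weak equivalences on all terms of \eqref{roof}. For the equivalences of Lemma \ref{zigzaglemma}, the induced maps on $L$ and $\bar B$ are the identifications of $L_\infty$-algebras and of commutative algebras recalled above. We may therefore compute $u\circ q^{-1}$ and $\kappa$ using $(P_2,p_wC(A))$.

Now $B=R\ten P_2(V)$ is a commutative algebra, free on $\sL(V)$. It is cofibrant as such, as we see by ordering Lie words as in Lemma \ref{celllemma}. So it is a cofibrant model for $F_0p_wC(A)\simeq A$, and $\mu_w$ is represented on $\DR(B)$ by $a\,db\mapsto\varepsilon a\,[\Delta,\varepsilon b]$. The kernel $G^1B\simeq F_{-1}$ of $B\to\bar B$ is levelwise acyclic, so $\DR(B)\to\DR(\bar B)$ is a filtered quasi-isomorphism.

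Because the operad is now $P_2$, the operator $\nabla$ is a derivation of the commutative product on $G^0\tOm$. There is thus a morphism of CDGAs
\[
s\co\DR(B)\to\tDR,\qquad b\mapsto b,\quad db\mapsto\nabla b=db+[\alpha,b].
\]
Setting $\alpha=0$ shows that $q\circ s$ is the quasi-isomorphism $\DR(B)\to\DR(\bar B)$. Setting $db=0$ and $\alpha=\Delta$ shows that $u(s(-),\Delta)=\mu_w(-,\Delta)$. This proves the first statement.

It also shows that $(\omega,\Delta,h)\mapsto(s\omega,\Delta,h)$ defines a map $Q\Comp_w(A,0)\to\Comp(W,L,T)$. This map commutes with the projections to both ends of \eqref{roof}, which proves the second statement.
\end{proof}

\begin{remark}\label{linearrmk}
The component of $\kappa_w$ in $\Sp(A,0)$ is given by Theorem \ref{classical}, so does not involve $w$. The only part of $\kappa_w$ which Theorem \ref{compthm} leaves aside is therefore the lift of its linear coefficient from $\DR(A)$ to $F^1\DR(A)$. That coefficient is null in $\DR(A)$ by Theorem \ref{localthm}, and it is not used in the parametrisations of \cite{Pri2}.
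\end{remark}

\section{Periods for derived stacks}\label{stacksn}

\subsection{\'Etale functoriality}

We recall the method of \cite[\S 3.1]{Pri2}. Consider a string $A=(A(0)\to\cdots\to A(m))$ of formally \'etale surjections between cofibrant stacky CDGAs as above. Its Hochschild complex $C(A)$ is the equaliser of
\[
\prod_iC(A(i),A(i))\rightrightarrows\prod_{i\le j}C(A(i),A(j)),
\]
and its polyvectors are defined in the same way. These constructions are contravariant in the indexing set $[m]$. By \cite[Lemmas 3.2 and 3.4]{Pri2}, the HKR maps are still quasi-isomorphisms, and so is restriction of polyvectors to $A(0)$. A functor on strings for which restriction to $A(0)$ is a weak equivalence, and which is invariant under levelwise quasi-isomorphisms, determines an $\infty$-functor on stacky CDGAs and formally \'etale morphisms. Natural transformations of functors on strings determine natural transformations of these $\infty$-functors.

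For a string, $(\Br,C(A))$ is a filtered $E_2$-algebra with $F_{-1}=0$ and $F_0=A(0)$, and it carries the involution $t$. Every complex and map constructed in \S\S\ref{DRsn}--\ref{persn} is therefore defined for strings, functorially in $[m]$. This includes the diagrams defining $\psi$ and $\Phi$, and those in the proof of Theorem \ref{compthm}. The choices made in the proof of Proposition \ref{obsprop} served only to show that a given map is an equivalence.

Restriction to $A(0)$ induces filtered quasi-isomorphisms on $L$, $T$, $P$ and $\DR(\bar B)$, and hence quasi-isomorphisms on $\tDR$ and $\cDR$ by Proposition \ref{keyprop}. By Lemma \ref{complemma}, all our spaces thus give $\infty$-functors, and all our maps give natural transformations. A transformation is an equivalence if it is so on single stacky CDGAs, so Theorems \ref{localthm} and \ref{compthm} hold for these $\infty$-functors.

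\subsection{Global periods}

Now take $R$ to be concentrated in non-negative chain degrees, and let $\fX$ be a strongly quasi-compact derived Artin $N$-stack over $R$. By \cite[\S 3.3]{Pri2}, a hypergroupoid presenting $\fX$ gives a cosimplicial diagram $j\mapsto A_j$ of stacky CDGAs and formally \'etale morphisms. Each of $Q\cP(\fX,0)$, $\cP(\fX,0)$, $\Comp(\fX,0)$, $G\Sp(\fX,0)$ and $\DR(\fX)$ is the homotopy limit of its values on the $A_j$.

\begin{theorem}\label{mainthm}
Let $\fX$ be a strongly quasi-compact derived Artin $N$-stack over $R$.
\begin{enumerate}
\item There is a canonical map
\[
\Phi\co\Comp(\fX,0)\by\cZ\big(\hbar F^1\DR(\fX)\by\hbar^2\DR(\fX)\brh\big)\to Q\cP(\fX,0)
\]
over $\cP(\fX,0)$, defined without any choice of associator. On non-degenerate components it is an equivalence, with inverse
\[
\per\co Q\cP(\fX,0)^{\nd}\xra{\ \sim\ }G\Sp(\fX,0).
\]
\item The period map intertwines $*$ with $\hbar\mapsto-\hbar$, and induces an equivalence
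\[
Q\cP(\fX,0)^{\nd,sd}\simeq\Sp(\fX,0)\by\cZ(\hbar^2\DR(\fX)\brhh).
\]
\item For every Levi decomposition $w$ of $\GT$ over $\Q$, we have
\[
\kappa_w\simeq(1-\hbar\pd_\hbar)\circ\per\co Q\cP(\fX,0)^{\nd}\to\cZ(\DR(\fX)\brh).
\]
Consequently, the equivalences
\begin{align*}
Q\cP(\fX,0)^{\nd}&\simeq(Q\cP(\fX,0)^{\nd}/G^2)\by\cZ(\hbar^2\DR(\fX)\brh),\\
Q\cP(\fX,0)^{\nd,sd}&\simeq\cP(\fX,0)^{\nd}\by\cZ(\hbar^2\DR(\fX)\brhh)
\end{align*}
of \cite[Theorem 3.13]{Pri2} are independent of $w$, up to natural homotopy.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) and the equivariance in (2) follow from Theorem \ref{localthm} on taking homotopy limits, since non-degeneracy is a local condition.

For an involution on a $\Q$-linear complex $V$, the fixed points of $\cZ(V)$ agree with its homotopy fixed points. By induction over central extensions and passage to limits, the same is true for Maurer--Cartan spaces of pro-nilpotent DGLAs. Taking homotopy fixed points of $\per$ therefore gives the equivalence in (2).

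The formula in (3) is the homotopy limit of those in Theorems \ref{localthm} and \ref{compthm}. In each of the two equivalences from \cite{Pri2}, the first component is reduction modulo a step of $G$. The second consists of the coefficients of $\hbar^j$ in $\kappa_w$, for all $j\ge2$ or for all even $j\ge2$ respectively. By the formula, these are $1-j$ times the coefficients of $\per$.
\end{proof}

\begin{corollary}
Equivalence classes of quantisations of a given $0$-shifted symplectic structure $\omega$ on $\fX$ correspond canonically to elements of
\[
\hbar\H^2(F^1\DR(\fX))\by\hbar^2\H^2(\DR(\fX))\brh.
\]
For every $w$, the self-dual quantisation of $\omega$ selected in \cite{Pri2} is $\per^{-1}(\omega)$. The resulting anti-involutive curved $A_\infty$ deformation of the dg category of perfect complexes \cite[Proposition 3.11]{Pri2} is thus independent of the associator. For every $w$, the odd coefficients of $\kappa_w$ vanish in $\H^2(\DR(\fX))$ on self-dual quantisations.
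\end{corollary}
\begin{proof}
For the first statement, take $\pi_0$ of the homotopy fibre of $Q\cP(\fX,0)^{\nd}\simeq G\Sp(\fX,0)$ over $\omega\in\Sp(\fX,0)$. The quantisation selected by $w$ is the self-dual one whose coefficients in $\hbar^2\DR(\fX)\brhh$ are zero, so the rest follows from parts (2) and (3) of Theorem \ref{mainthm}.
\end{proof}

There is a second construction of quantisations with which to compare. When $w$ is even and $A$ is a CDGA with perfect cotangent complex, \cite{Pri3} gives a natural involutive equivalence of filtered $P_2$-algebras between polyvectors and $p_wC(A)$, lifting the HKR equivalence. For a derived Deligne--Mumford stack $\fX$ with perfect cotangent complex, this yields a map $\phi_w\co\cP(\fX,0)\to Q\cP(\fX,0)^{sd}$, generalising Kontsevich--Tamarkin quantisation.

\begin{corollary}
If $\fX$ is moreover a derived Deligne--Mumford stack and $\pi\in\cP(\fX,0)$ is non-degenerate, with symplectic structure $\omega$, then $\phi_w(\pi)\simeq\per^{-1}(\omega)$ for every even $w$.
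\end{corollary}
\begin{proof}
The maps $\mu$ and $\sigma$ are natural for morphisms of filtered $P_2$-algebras. As in \cite[Lemma 2.24]{Pri2}, $\phi_w(\pi)$ is therefore $w$-compatible with the constant series $\omega$. By Theorem \ref{mainthm}(3), the coefficient of $\hbar^j$ in its period vanishes for all $j\ge2$. The linear coefficient vanishes by part (2), since $\phi_w(\pi)$ is self-dual.
\end{proof}

This is a derived algebraic analogue of the comparison between Kontsevich's and Fedosov's classes on symplectic manifolds in \cite{BDW}. For degenerate Poisson structures, $\Phi$ gives a quantisation without an associator whenever there is a compatible pre-symplectic structure. We make no claim about Poisson structures which have none.

\end{document}
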